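\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Wr}{\mathrm{W}}

\title{Shortest Darboux Chains\\ for the Exceptional Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least number $r$ of Darboux transformations which produce a given system of exceptional Hermite, Laguerre or Jacobi polynomials from a classical operator, for all values of the parameters. If $\ell$ is the degree of the deforming polynomial, then $r\le\sqrt{4\ell+1}-1$, and this bound is optimal for every $\ell$. If the classical operator is required to have a positive weight, $2\sqrt{\ell}$ transformations suffice, and we find the exact degree at which any given number of them is first needed. We also prove the bound $r\le m$ in terms of the codimension $m$, conjectured by G\'omez-Ullate, Kamran and Milson. With a positive starting weight the bound is $m+1$, which is attained for $m=1,2$.
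\end{abstract}

\section{Introduction}\label{sec:intro}

Exceptional orthogonal polynomials are complete families of polynomial eigenfunctions of a Sturm--Liouville operator in which finitely many degrees are absent. The number $m$ of absent degrees is called the codimension. Examples with $m=1$ were found by G\'omez-Ullate, Kamran and Milson \cite{gkm09} and were connected with shape invariant potentials by Quesne \cite{quesne}. Odake and Sasaki \cite{os} then obtained the four $X_\ell$ families, built from a deforming polynomial $\xi_\ell$ of any degree $\ell$. Ho, Odake and Sasaki \cite{hos} brought these to the form
\begin{equation}\label{hosform}
 P_{\ell,n}\propto\Xi[P_n],
\end{equation}
where $P_n$ is a Laguerre or Jacobi polynomial and $\Xi$ is a first order differential operator independent of $n$. For these families a single Darboux transformation is enough, however large $\ell$ is. Chains of several transformations give further families \cite{gkm12,os11}.

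How long a chain does a general system need? G\'omez-Ullate, Kamran and Milson \cite{gkm13} conjectured that $m$ steps always suffice, and proved this for $m\le2$. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{gfgm19} proved that some finite chain always exists, but gave no bound on its length. Different chains can lead to the same operator. For Wronskians of classical solutions these equivalences were described in \cite{odake,takemura,ggmLJ,bk}, mostly by means of Maya diagrams, and in the Hermite case the shortest chain was found by G\'omez-Ullate, Grandati and Milson \cite{ggmH}. At special parameter values one energy may be used twice, and continuous parameters can appear. The Jacobi operators, these cases included, were classified by spectral diagrams in \cite{gfgm24}. We know of no earlier bound on the length which covers all exceptional systems.

In this paper we extend \eqref{hosform} to every exceptional system, with an operator $\Xi$ of the least possible order. We give a formula for this order and show that its largest value grows like $2\sqrt\ell$. The conjecture of \cite{gkm13} follows after an estimate of the multiplicities of the zeros of the deforming polynomial. The use of two Maya diagrams comes from the works just cited. We show that it remains valid in all degenerate cases, by one argument which does not rely on the classification.

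The material is arranged as follows. Section~\ref{sec:results} contains the definitions and the three theorems. Section~\ref{sec:seeds} describes a single step. In Sections~\ref{sec:maya} and~\ref{sec:shortest} we attach two Maya diagrams to an operator and read off the shortest chain. Sections~\ref{sec:orth} and~\ref{sec:positive} draw the consequences of orthogonality. The systems which attain the bounds are constructed in Section~\ref{sec:extremal}, and multiple zeros are treated in Section~\ref{sec:zeros}. Section~\ref{sec:summary} records what remains open. Two technical proofs are given in Appendices~\ref{app:rules} and~\ref{app:count}, and the standard facts we use are listed in Appendix~\ref{app:facts}.

The Hermite, Laguerre and Jacobi cases are marked (H), (L), (J) and are treated together whenever possible. A prime on a function denotes $\partial_x$, and $\Wr(f,g)=fg'-f'g$.

\section{Exceptional polynomials and Darboux chains}\label{sec:results}

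As in \cite{gkm13,gfgm19}, an \emph{exceptional system} of codimension $m$ is a sequence of real polynomials $Q_k(\eta)$ of degree $k$, where $k$ omits exactly $m$ non-negative integers, with the following properties. The $Q_k$ are eigenfunctions, with distinct eigenvalues, of a second order operator $T$ with real rational coefficients. The Sturm--Liouville weight of $T$ is positive on an interval and has finite moments, and its product with the leading coefficient of $T$ vanishes at the endpoints. The $Q_k$ form a complete orthogonal set for this weight.

A \emph{step}, or rational Darboux transformation, replaces $T=\mathcal{B}\mathcal{F}+\text{const}$ by $\mathcal{F}\mathcal{B}+\text{const}$, where $\mathcal{F}$ and $\mathcal{B}$ are first order operators with rational coefficients. A \emph{chain} is a finite sequence of steps. Operators conjugate by a rational function are identified, and nothing is required of the weights of the intermediate operators. The \emph{classical operators} are those of Hermite, Laguerre and Jacobi, with arbitrary parameters. We use the following result of \cite{gfgm19} (Theorem~1.2 there, with the description of the weight). After affine changes of $\eta$ and of $T$, the interval of an exceptional system is $\mathbb{R}$, $(0,\infty)$ or $(-1,1)$, and $T$ is reached by a chain from a Hermite, Laguerre or Jacobi operator, respectively.

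We work in the Schr\"odinger form, with $x$ in $\mathbb{R}$, $(0,\infty)$ or $(0,\frac\pi2)$. For signs $\eps,\eps'$, which in case (H) are always taken equal, put
\begin{alignat*}{4}
 &(\text{H}):\quad&&\eta=x,\quad&&U=x^2+\alpha+\beta,\quad&&w_{\eps\eps'}=e^{-\eps'x^2/2},\\
 &(\text{L}):&&\eta=x^2,&&U=x^2+2\beta+\frac{\alpha^2-\frac14}{x^2},&&w_{\eps\eps'}=x^{\frac12+\eps\alpha}e^{-\eps'x^2/2},\\
 &(\text{J}):&&\eta=\cos2x,\quad&&U=\frac{\alpha^2-\frac14}{\sin^2x}+\frac{\beta^2-\frac14}{\cos^2x},\quad&&w_{\eps\eps'}=(\sin x)^{\frac12+\eps\alpha}(\cos x)^{\frac12+\eps'\beta}.
\end{alignat*}
The points $\eta=0$ in (L) and $\eta=\pm1$ in (J) are called \emph{ends}. All other finite points are \emph{ordinary}. We shall see in Section~\ref{sec:seeds} that every operator reached from a classical one is, up to an affine change,
\begin{equation}\label{Hform}
 T=G^{-1}\cH G,\qquad \cH=-\partial_x^2+U-2\partial_x^2\log\xi(\eta),\qquad G\in w_{++}\C(\eta),
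\end{equation}
where the \emph{deforming polynomial} $\xi$ has $N$ distinct zeros, all ordinary:
\begin{equation}\label{xiform}
 \xi\propto\prod_{j=1}^N(\eta-\eta_j)^{\nu_j(\nu_j+1)/2},\qquad \nu_j\in\Z_{>0},\qquad \ell\eqdef\deg\xi .
\end{equation}
The classical operators are those with $\ell=0$.

Two conventions are in force. The parameters $\alpha,\beta$ in (H) and $\beta$ in (L) only shift the energy, and we take them to be non-integers. A parameter which is an integer is taken to be non-negative. This is possible because changing its sign affects neither $\cH$ nor $w_{++}\C(\eta)$. For a non-integer $\alpha$ in (L), (J), or $\beta$ in (J), the sign is fixed by $G$. We always regard $\cH$ as given together with $(\alpha,\beta)$.

Let $r$ be the least length of a chain from a classical operator to $T$. For an exceptional system, let $r_+$ be the least length of a chain from a classical operator with a positive weight. This means $\alpha_0>-1$ in (L) and $\alpha_0,\beta_0>-1$ in (J), where $(\alpha_0,\beta_0)$ are the starting parameters.

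\begin{theorem}\label{thm1}
Every operator reached from a classical one by a chain satisfies
\begin{equation}\label{bound1}
 r(r+2)\le4\ell .
\end{equation}
For each $\ell\ge1$ there is an exceptional Laguerre system with $m=\ell$ and $r=\lfloor\sqrt{4\ell+1}\rfloor-1$.
\end{theorem}

The exact value of $r$ for each operator is given in \eqref{rformula}. To state the result for $r_+$, put
\begin{equation}\label{gamma}
 \gamma(2n)\eqdef n^2,\qquad\gamma(2n+1)\eqdef(n+1)^2-\lceil n/2\rceil .
\end{equation}
Then $k^2/4\le\gamma(k)\le\lfloor(k+1)^2/4\rfloor$, and the values for $k=1,2,\ldots$ are $1,1,3,4,8,9,14,16,\ldots$.

\begin{theorem}\label{thm2}
Every exceptional system satisfies $\ell\ge\gamma(r_+)$, and hence $r_+\le2\sqrt\ell$. For each $k\ge1$ there is an exceptional Jacobi system with $m=\ell=\gamma(k)$ and $r_+\ge k$. In cases {\rm(H)} and {\rm(L)} one has $r_+(r_++2)\le4\ell$.
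\end{theorem}

When $\xi$ has multiple zeros, the codimension may be smaller than $\ell$. The bounds in terms of $m$ therefore need a further argument.

\begin{theorem}\label{thm3}
Every exceptional system of codimension $m$ satisfies
\[
 r\le m,\qquad r_+\le m+1 .
\]
If the zeros of $\xi$ are simple, then $\ell\le m$, so the bounds of Theorems~\ref{thm1} and~\ref{thm2} hold with $m$ in place of $\ell$. The equality $r_+=m+1$ occurs for $m=1$ and for $m=2$. It does not occur for $m\ge28$, nor for $m\ge2$ when the zeros are simple.
\end{theorem}

In \cite{gkm13} the cases $m\le2$ are established by connecting $T$ with a classical operator, without restriction on its parameters. In that sense the conjecture is the inequality $r\le m$. If the starting weight must be positive, the conjecture reads $r_+\le m$, and Theorem~\ref{thm3} shows that this version has exceptions.

A shortest chain gives the extension of \eqref{hosform}. All but finitely many $Q_k$ are of the form
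\begin{equation}\label{bilinear}
 Q_k\propto\Xi[P_n]=F_0(\eta,\cE_n)P_n(\eta)+F_1(\eta,\cE_n)\,\partial_\eta P_n(\eta).
\end{equation}
Here $P_n$ is the classical polynomial with parameters $(\alpha_0,\beta_0)$ and energy $\cE_n$, and $\Xi$ is an operator of order $r$ independent of $n$. The functions $F_0,F_1$ are rational in $\eta$ and polynomial in $\cE_n$, of degrees at most $r/2$ and $(r-1)/2$. This is shown at the end of Section~\ref{sec:orth}.

\section{Seed solutions}\label{sec:seeds}

A factorisation of $T$ amounts to the choice of a \emph{seed}, that is, a solution of $\cH\phi=\cE\phi$ for which $\partial_\eta\log\phi$ is rational \cite[Section~3]{gfgm19}. With $\cA\eqdef\partial_x-\phi'/\phi$ and $\cA^\dagger\eqdef-\partial_x-\phi'/\phi$, the step is
\[
 \cH=\cA^\dagger\cA+\cE\quad\longrightarrow\quad\widetilde\cH=\cA\cA^\dagger+\cE=\cH-2(\log\phi)'' .
\]
It multiplies $G$ by $\eta'$ and by a rational function of $\eta$.

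Suppose that \eqref{Hform} and \eqref{xiform} hold. At an ordinary point $x_0$ the potential begins with $\nu(\nu+1)(x-x_0)^{-2}$, where $\nu=\nu_j$ if $\eta(x_0)=\eta_j$ and $\nu=0$ otherwise. A seed has order $-\nu$ or $\nu+1$ there, so $\phi\xi$ has order $\frac12\nu(\nu-1)$ or $\frac12(\nu+1)(\nu+2)$. At the ends $x=0$ and $x=\frac\pi2$ its exponents are $\frac12+\eps\alpha$ and $\frac12+\eps'\beta$. If a parameter is zero, we take the sign to be $+$. As $\eta\to\infty$, the Riccati equation for $\phi'/\phi$ shows that this function is $-\eps'x+O(x^{-1})$ in (H), (L), and is bounded in (J). Therefore
\begin{equation}\label{seedform}
 \phi=w_{\eps\eps'}\,\tilde\xi(\eta)/\xi(\eta),
\end{equation}
with a polynomial $\tilde\xi$ of the form \eqref{xiform} and of some degree $\tilde\ell$. The same Riccati equation gives the energy:
\begin{equation}\label{kappa}
 \kappa\eqdef1+\eps\alpha+\eps'\beta+2(\tilde\ell-\ell),\qquad
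 \cE=\begin{cases}\eps'\kappa,&(\text{H})\\2\eps'\kappa,&(\text{L})\\\kappa^2.&(\text{J})\end{cases}
\end{equation}
In case (J), $\phi$ grows like $\eta^{\kappa/2}$. We call $(\eps,\eps',\kappa)$ the \emph{type} of the seed and of the step.

By \eqref{seedform}, $\widetilde\cH$ is again of the form \eqref{Hform}, with
\begin{equation}\label{shift}
 (\alpha,\beta,\xi)\to(\alpha+\eps,\beta+\eps',\tilde\xi).
\end{equation}
Integer parameters stay non-negative. This proves \eqref{Hform} and \eqref{xiform} by induction. The seed $1/\phi$ of $\widetilde\cH$ has type $(-\eps,-\eps',-\kappa)$ and undoes the step.

We need one more property of the operators so obtained. \emph{All solutions of $(\cH-\cE)^2\chi=0$ are single-valued near every ordinary point.} Indeed, for all but finitely many $\cE$ the solutions of $(\cH-\cE)\chi=0$ are images of classical solutions, so their local monodromy is trivial. The monodromy matrix is entire in $\cE$, so it is always trivial. Differentiation in $\cE$ gives the remaining solutions.

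Two consecutive steps obey the following rules, which are proved in Appendix~\ref{app:rules}.

\medskip\noindent\textbf{Exchange rule.} \emph{If $\chi$ is a seed of $\cH$ whose energy differs from that of $\phi$, then $\cA\chi$ is a seed of $\widetilde\cH$ of the same type as $\chi$. Two consecutive steps with different energies can be interchanged without changing their types or their result.}

\medskip
Call an entry of a type \emph{reversible} in the following three cases: $\eps=+$ with $\alpha\in\Z$; $\eps'=+$ with $\beta\in\Z$; and, in (J), $\kappa$ a negative integer.

\medskip\noindent\textbf{Repetition rule.} \emph{Let $\psi$ be a seed of $\widetilde\cH$ with the same energy as $\phi$, not proportional to $1/\phi$. Then the type of $\psi$ arises from that of $\phi$ by changing the signs of one or more reversible entries. If $\alpha$ and $\beta$ are both integers, such a $\psi$ exists only if the type of $\phi$ has at least two reversible entries.}

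\section{Maya diagrams}\label{sec:maya}

By \eqref{shift} the two lattices
\[
 \Lambda^\pm\eqdef1+\beta\pm\alpha+2\Z
\]
do not change along a chain. We keep them apart even when they coincide as sets. Their points are called \emph{sites}, and the midpoints between neighbouring sites are called \emph{thresholds}. An inequality between two such points means that their difference is positive.

The \emph{vacuum} with threshold $s$ is the set of sites $\kappa>s$. A \emph{Maya diagram} is a set $S$ of sites, called occupied, which differs from a vacuum in finitely many places. Its \emph{profile} $c(s)$ is the number of sites at which it differs from the vacuum with threshold $s$. Thus
\begin{equation}\label{slope}
 c(s+2)-c(s)=\begin{cases}+1,&s+1\in S,\\-1,&s+1\notin S.\end{cases}
\end{equation}
There is a unique threshold $s_0$, the \emph{centre}, such that $c(s)=\frac12|s-s_0|$ for large $|s|$. The \emph{size} of $S$ is the number of boxes of the corresponding Young diagram:
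\begin{gather}
 |S|\eqdef\frac12\sum_s\Bigl(c(s)-\tfrac12|s-s_0|\Bigr)=\sum_{h\ge0}\#\bigl\{s\in I(s_0,h):c(s)>h\bigr\},\label{size}\\
 I(s_0,h)\eqdef\{s_0-2h,\ s_0-2h+4,\ \ldots,\ s_0+2h\}.\nonumber
\end{gather}
Only a vacuum has size zero. Emptying an occupied site $\kappa$ lowers $c$ by one above $\kappa$ and raises it by one below $\kappa$. Hence it has the effect
\begin{equation}\label{empty}
 s_0\to s_0+2,\qquad|S|\to|S|+\tfrac12(\kappa-1-s_0).
\end{equation}

Call $(\alpha_0,\beta_0)$ \emph{admissible} if $\beta_0\pm\alpha_0$ are thresholds of $\Lambda^\pm$ and any integer among $\alpha_0,\beta_0$ is non-negative. In case (H) only $\Lambda^+$ plays a role: we require $\beta_0-\alpha_0=\beta-\alpha$, and $S^-$ below is the vacuum with this threshold. The starting parameters of any chain are admissible.

\medskip\noindent\textbf{Length formula.} \emph{To each $\cH$ belong Maya diagrams $S^\pm\subset\Lambda^\pm$, with centres $\beta\pm\alpha$ and profiles $c^\pm$, such that}
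\begin{equation}\label{ellsize}
 \ell=|S^+|+|S^-| .
\end{equation}
\emph{For every admissible $(\alpha_0,\beta_0)$, the shortest chain from the classical operator with these parameters to $\cH$ has length}
\begin{equation}\label{length}
 c^+(\beta_0+\alpha_0)+c^-(\beta_0-\alpha_0).
\end{equation}

To prove this, we let each step act on integer occupation numbers of the sites:
\begin{equation}\label{action}
\begin{aligned}
 &\text{type }(\eps,+,\kappa)\text{ lowers that of }\kappa\in\Lambda^{\eps}\text{ by one},\\
 &\text{type }(\eps,-,\kappa)\text{ raises that of }-\kappa\in\Lambda^{-\eps}\text{ by one}.
\end{aligned}
\end{equation}
By \eqref{kappa}, the site acted on determines the energy of the step. Give the classical operator with parameters $(\alpha_0,\beta_0)$ the pair of vacua with thresholds $\beta_0\pm\alpha_0$. A chain then assigns occupation numbers to its final operator. Fix one chain ending at $\cH$, and with it these numbers.

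The steps with seeds $w_{\eps\eps'}$ join classical operators and carry vacua to vacua. They connect any two admissible pairs, since both parameters can first be made large. So from every admissible start there is a chain to $\cH$ giving the same occupation numbers. Take a shortest such chain.

Fix an energy, and use the exchange rule to bring all the steps with this energy to the front. None of them undoes its predecessor, for otherwise both could be deleted. The first has a seed of the classical operator, so \eqref{kappa} with $\ell=0$ gives
\begin{equation}\label{compatible}
 \kappa-\eps\alpha_0-\eps'\beta_0>0 .
\end{equation}
Changing the sign of a reversible entry cannot decrease the left hand side, because integer parameters are non-negative. By the repetition rule, all the steps with this energy satisfy \eqref{compatible}. This inequality says exactly that the step empties a site which is occupied in the starting vacuum, or fills one which is empty there.

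Two of these steps could act on the same site only if their types were equal or opposite. They are not equal, since each repetition reverses some entry and a reversed entry is no longer reversible. They are not opposite, since both satisfy \eqref{compatible}.

Thus the steps of the whole chain act on distinct sites, and each changes an occupation number from $1$ to $0$ or from $0$ to $1$. The final numbers define two Maya diagrams $S^\pm$, and the chain has length \eqref{length}. Comparison of \eqref{empty} with \eqref{kappa} and \eqref{shift} shows that each step preserves both \eqref{ellsize} and the statement about the centres. For a step which fills a site, apply this comparison to its inverse.

It remains to see that $S^\pm$ do not depend on the chain fixed at the beginning. Given two chains ending at $\cH$, follow the first and then return along the second. The resulting chain ends at a classical operator. By \eqref{ellsize} its diagrams have size zero, so they are the vacua of that operator. Hence the two chains give the same occupation numbers. In particular no chain is shorter than \eqref{length}.

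\section{Shortest chains}\label{sec:shortest}

The shortest chain from any classical operator has length
\begin{equation}\label{rformula}
 r=\min c^++\min c^- .
\end{equation}
In case (H) this is the result of \cite{ggmH}. In general we must show that $c^+(s)+c^-(t)$ attains its minimum at an admissible pair $\alpha_0=\frac12(s-t)$, $\beta_0=\frac12(s+t)$. If neither parameter is an integer, there is nothing to prove.

\medskip\noindent\textbf{One integer parameter.} In case (J), the reflection $x\to\frac\pi2-x$ interchanges $\alpha$ and $\beta$ and replaces $c^-(t)$ by $c^-(-t)$. So we may assume $\alpha\in\Z$ and $\beta\notin\Z$. The two lattices then coincide, and admissibility means $t\le s$.

We claim that $S^+\subset S^-$. Suppose that $\kappa\in S^+\setminus S^-$, and start from thresholds $t<\kappa<s$. A shortest chain then contains steps of the types $(-,-,-\kappa)$ and $(-,+,\kappa)$. They have the same energy but different $\eps'$. Since $\beta\notin\Z$, this contradicts the repetition rule.

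By \eqref{slope}, $c^+-c^-$ is therefore non-increasing. If a minimising pair $(s,t)$ has $t>s$, the admissible pair $(t,s)$ is also minimising.

\medskip\noindent\textbf{Two integer parameters.} This happens only in case (J). The lattices coincide and are symmetric about $0$, and admissibility means $|t|\le s$. Start from $t\in\{0,1\}$ and a large $s$. By \eqref{compatible}, a seed of this classical operator with $|\kappa|<s$ cannot have $\eps=\eps'=+$, and it has $\kappa\ge0$ if $\eps\ne\eps'$. So it has at most one reversible entry. By the repetition rule, a shortest chain has at most one step at each energy below $s^2$. Consequently, for each site $k>0$ at most one of the statements
\begin{equation}\label{four}
 k\in S^+,\qquad-k\in S^+,\qquad k\notin S^-,\qquad-k\in S^-
\end{equation}
is true.

If $0$ is a site, then $t=1$ and $w_{+-}$ is a seed with $\kappa=0$. It is the only seed of energy zero, because the Wronskian of two such seeds tends to zero as $\eta\to\infty$. It acts on $\Lambda^-$, so $0\notin S^+$.

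From these facts and \eqref{slope} we get, for $0\le s<t$,
\[
 c^+(s)\le c^+(-s),\qquad c^+(t)+c^-(\pm s)\le c^+(s)+c^-(\pm t).
\]
The first inequality makes the first member of a minimising pair non-negative. The second then makes the pair admissible. This completes the proof of \eqref{rformula}.

\medskip
Put $r^\pm=\min c^\pm$. In \eqref{size} every level $h<r^\pm$ contributes $h+1$. Hence
\begin{equation}\label{stair}
 \ell\ge\tfrac12r^+(r^++1)+\tfrac12r^-(r^-+1)\ge\tfrac14r(r+2),
\end{equation}
which is \eqref{bound1}. In case (H) we have $r^-=0$, and so $\ell\ge\frac12r(r+1)$.

\section{Orthogonality and codimension}\label{sec:orth}

Let $T$ now belong to an exceptional system. Its weight is a constant multiple of $G^2dx$, so the seeds $GQ_k$ are square integrable. They lie in $w_{++}\C(\eta)$, which excludes the sign $-$ for a non-integer parameter. Square integrability excludes it for an integer parameter. Hence all the $GQ_k$ have $\eps=\eps'=+$, and
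\begin{equation}\label{range}
 \alpha>-1\quad(\text{L}),\qquad\alpha,\beta>-1\quad(\text{J}).
\end{equation}
We show next that
\begin{equation}\label{codim}
 \xi\text{ has no zero in the interval of orthogonality},\qquad m\ge\sum_{j=1}^N\nu_j .
\end{equation}
The argument follows \cite{gkm13,gfgm19}. Let $\cU$ be the complex span of the $Q_k$, and consider the orders of the non-zero elements of $G\cU$ at an ordinary point. They are bounded below. They include all large integers, since $\cU$ has finite codimension in $\C[\eta]$. The operator $\cH$ preserves $G\cU$, and it lowers the order by exactly two unless the order is $-\nu$ or $\nu+1$. So the set of orders is
\[
 (-\nu+2\Z_{\ge0})\cup(\nu+1+2\Z_{\ge0}).
\]
In particular some $GQ_k$ has a pole at $\eta_j$, and square integrability gives the first claim.

The space $\widehat\cU\eqdef\prod_j(\eta-\eta_j)^{\nu_j}\,G\,\cU/w_{++}$ consists of polynomials without a common zero. Hence $\cU$ is a polynomial multiple of $\widehat\cU$, and $m$ is at least the codimension of $\widehat\cU$. No element of $\widehat\cU$ has order $1,3,\ldots,2\nu_j-1$ at $\eta_j$. So its image in $\bigoplus_j\C[\eta]/(\eta-\eta_j)^{2\nu_j}$ has codimension at least $\sum_j\nu_j$. This gives the second claim. If the zeros of $\xi$ are simple, it reads $m\ge\ell$.

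Finally we verify \eqref{bilinear}. Let $\cA_1,\ldots,\cA_r$ be the operators of a shortest chain, and put $\Xi\eqdef G^{-1}\cA_r\cdots\cA_1w_{++}$, with $w_{++}$ taken at the starting parameters. For large $n$ the exchange rule shows that $G\,\Xi[P_n]$ is a seed of type $(+,+,1+\alpha_0+\beta_0+2n)$. Every $GQ_k$ with large $k$ has one of these types. Two seeds of such a type are proportional, since their Wronskian tends to zero at an endpoint of the interval. The second form in \eqref{bilinear} results from eliminating higher derivatives by the classical differential equation.

\section{Chains starting from a positive weight}\label{sec:positive}

In case (H), and in case (J) with two integer parameters, every admissible start has a positive weight. There $r_+=r$, and the bounds of Theorem~\ref{thm2} follow from \eqref{bound1}. Otherwise the minimum in \eqref{rformula} may lie outside the positive range, and we need more information on the diagrams. It comes from the interlacing of two spectra. This is closely related to the admissibility condition of Dur\'an and P\'erez \cite{dp}.

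Let $\alpha\notin\Z$, in case (L) or (J). For $\sigma=\pm$, let $u_\sigma$ be the solution of $\cH u=\cE u$ which is $x^{\frac12+\sigma\alpha}$ times an even series beginning with $1$. Let $v$ be the solution which is asymptotic to $x^{(\cE-2\beta-1)/2}e^{-x^2/2}$ as $x\to+\infty$ in (L), and which is $(\frac\pi2-x)^{\frac12+\beta}$ times an even series in $\frac\pi2-x$ beginning with $1$ in (J). The function $\Delta^\sigma(\cE)\eqdef\Wr(u_\sigma,v)$ is entire, and
\begin{equation}\label{zerosDelta}
 \text{the zeros of }\Delta^\sigma\text{, with multiplicity, are the energies of the sites of }S^\sigma .
\end{equation}
Here the energy of a site $\kappa$ is $2\kappa$ in (L) and $\kappa^2$ in (J).

For classical operators this follows from \eqref{gammas}. Consider a step of type $(\eps,\eps',\kappa)$ and energy $\cE_0$. Comparing leading terms, $\cA u_\sigma$ is a non-zero constant times $(\cE-\cE_0)\tilde u_\sigma$ if $\sigma=\eps$, and times $\tilde u_\sigma$ otherwise. Likewise $\cA v$ has the factor $\cE-\cE_0$ exactly when $\eps'=+$. Moreover $\Wr(\cA u_\sigma,\cA v)=(\cE-\cE_0)\Delta^\sigma$. So $\Delta^\sigma$ loses a zero in a step with signs $(\sigma,+)$, gains one for $(-\sigma,-)$, and keeps its zeros otherwise. This agrees with \eqref{action} and proves \eqref{zerosDelta}.

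For an exceptional Jacobi system, \eqref{range} and \eqref{codim} allow us to use Green's identity. At a zero of $\Delta^+$ we have $v=Cu_+$ with a real $C\ne0$, and
\[
 \partial_\cE\Delta^+=C\int_0^{\pi/2}u_+^2\,dx,\qquad\Delta^-=2\alpha C .
\]
The product of these has the same sign at all zeros. Hence \emph{the zeros of $\Delta^+$ are simple, they are not zeros of $\Delta^-$, and between two consecutive ones $\Delta^-$ has an odd number of zeros}, counted with multiplicity.

We pass to integer coordinates. Put
\begin{gather*}
 \theta=\lceil\alpha\rceil-\alpha,\qquad\theta'=\lceil\beta\rceil-\beta,\qquad p=\lceil\beta\rceil+\lceil\alpha\rceil,\qquad q=\lceil\beta\rceil-\lceil\alpha\rceil,\\
 f(y)\eqdef c^+(y-\theta-\theta'),\qquad g(z)\eqdef c^-(z+\theta-\theta'),\qquad y,z\in p+2\Z .
\end{gather*}
The centres of $f$ and $g$ are $p$ and $q$, and $|q|\le p$ when $\alpha,\beta>-1$. The start $(y,z)$ has $\lceil\alpha_0\rceil=\frac12(y-z)$ and $\lceil\beta_0\rceil=\frac12(y+z)$. By \eqref{length},
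\begin{equation}\label{cone}
 f(y)+g(z)\ge r_+\qquad\text{whenever }|z|\le y,
\end{equation}
and in case (J) the minimum over this region equals $r_+$. We give each site an integer \emph{label} $k$:
\[
 k+1-\theta-\theta'\in\Lambda^+\quad(k\equiv p\bmod2),\qquad k+\theta-\theta'\in\Lambda^-\quad(k\not\equiv p\bmod2).
\]
A label $k$ of $\Lambda^+$ lies between $y=k$ and $y=k+2$. A label $k$ of $\Lambda^-$ lies between $z=k-1$ and $z=k+1$. We claim that one of the following holds:
\begin{itemize}
\item[(I)] $f(y)\le f(2-y)$ for all $y\ge1$;
\item[(II)] $p$ is even, $p\equiv q\bmod4$, the label $0$ is occupied, and $f(y)\le f(2-y)+1$ for all $y\ge2$.
\end{itemize}
By \eqref{slope}, $f(y)-f(2-y)$ is the number of occupied labels of $\Lambda^+$ with $|k|\le y-2$, minus the number of empty ones. In case (L), for any $\alpha>-1$, we may take $\beta$ so large that all labels of $S^+$ are positive. Then (I) holds.

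In case (J) we may assume $\alpha\notin\Z$, by the reflection $x\to\frac\pi2-x$. Then $|1-\theta-\theta'|<1$, and
\begin{equation}\label{order}
 |1-\theta-\theta'|+|\theta-\theta'|=\max\bigl(|1-2\theta|,|1-2\theta'|\bigr)\le1 .
\end{equation}
So $|k|<|k'|$ implies that the energy of the label $k$ is at most that of $k'$, and is strictly smaller if both belong to $\Lambda^+$. If two labels $k$ and $-k$ both belonged to $S^+$, they would give a double zero of $\Delta^+$, or two consecutive zeros with no zero of $\Delta^-$ between them. This is impossible. Hence (I) holds unless $p$ is even and the label $0$ is occupied, and in that case the inequality in (II) holds.

To get the congruence in (II), take a large even $L$. There are $f(L+2)=\frac12(L+2-p)$ labels of $S^+$ with $|k|\le L$. In order of energy the first is $0$ and the last is $L$. Between these two lie $g(L)=\frac12(L-q)$ zeros of $\Delta^-$. Each of the $\frac12(L-p)$ gaps contains an odd number of them, so $p\equiv q\bmod4$.

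The bounds of Theorem~\ref{thm2} now follow from \eqref{ellsize}, \eqref{cone} and the next statement, which is proved in Appendix~\ref{app:count}.

\medskip\noindent\textbf{Counting inequality.} \emph{Let $f,g$ be profiles on $p+2\Z$ with centres $p,q$, where $|q|\le p$, and with total size $\ell$. Suppose that $f(y)+g(z)\ge R$ whenever $|z|\le y$. Then $\ell\ge\lfloor(R+1)^2/4\rfloor$ in case {\rm(I)}, and $\ell\ge\gamma(R)$ in case {\rm(II)}.}

\section{Extremal systems}\label{sec:extremal}

We take $0<\alpha<1$ in case (L). In case (J) we take $\alpha,\beta\in(-1,0)$ with $\alpha\ne\beta$ and $\alpha+\beta\ne-1$. Then all sites have different energies. For the classical operator every site has a seed which changes its occupation, see \eqref{classicalseeds}. This property persists after each step, by the exchange rule and the inverse seed $1/\phi$.

A \emph{move} consists of two steps. One empties a site of $\Lambda^\sigma$, and the other fills a site of the same lattice. Let $\phi_1,\phi_2$ be the two seeds and $\cE_1,\cE_2$ their energies. The parameters are unchanged, and the new operator is $\cH-2(\log\Wr(\phi_1,\phi_2))''$. By \eqref{empty}, moving an occupied site down by $d$ places raises $\ell$ by $d$.

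\emph{Suppose that $\xi$ has no zero in the interval, and that no site of $S^{-\sigma}$ has its energy in the closed interval between $\cE_1$ and $\cE_2$. Then the new deforming polynomial has no zero in the interval.}

We use the gluing argument of Gesztesy, Simon and Teschl \cite{gst}. We have $\phi_1\propto v$ and $\phi_2\propto u_{-\sigma}$. If their Wronskian vanished at $x_0$, then $\phi_2$ on the left of $x_0$ and a multiple of $\phi_1$ on the right would join to a $C^1$ function $\psi\ne0$. It lies in the domain of the self-adjoint operator with the boundary conditions of $u_{-\sigma}$ and $v$, and
\[
 \bigl\|\bigl(\cH-\tfrac12(\cE_1+\cE_2)\bigr)\psi\bigr\|=\tfrac12|\cE_1-\cE_2|\,\|\psi\| .
\]
So the spectrum meets the closed interval between $\cE_1$ and $\cE_2$. This contradicts \eqref{zerosDelta}.

Any sequence of such moves, starting from the vacua, produces an exceptional system with $m=\ell$. Indeed, by \eqref{zerosDelta} and Appendix~\ref{app:facts}, the seeds $w_{++}\tilde\xi_\kappa/\xi$ with $\kappa\in S^+$ form a complete orthogonal set. The polynomial $\tilde\xi_\kappa$ has degree $\ell+\frac12(\kappa-1-\alpha-\beta)$. Since $S^+$ has centre $\alpha+\beta$, exactly $\ell$ degrees are omitted.

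\medskip\noindent\textbf{Laguerre systems.} The sites of the two lattices alternate. Number them consecutively by the integers, so that the vacua occupy $0,1,2,\ldots$. Given $\ell\ge1$, put $R=\lfloor\sqrt{4\ell+1}\rfloor-1$ and
\[
 d_j=\max\bigl(0,\lceil(R-j)/2\rceil\bigr)\quad(j\ge1),\qquad d_0=\ell-\sum_{j\ge1}d_j .
\]
Since $\sum_{j=0}^{R-1}\lceil(R-j)/2\rceil=\lfloor(R+1)^2/4\rfloor\le\ell$, we have $d_0\ge\lceil R/2\rceil$. For $j=0,1,\ldots,R-1$ in turn, move the occupied site $j$ to $j-2d_j$. The new positions increase strictly with $j$, so no move passes an occupied site. We obtain an exceptional system with the prescribed $\ell$.

A profile takes its minimum just below an occupied site. The two minima are therefore $\min_{i\ge0}(i+d_{2i})\ge\lceil R/2\rceil$ and $\min_{i\ge0}(i+d_{2i+1})\ge\lfloor R/2\rfloor$. By \eqref{rformula}, $r\ge R$. This completes the proof of Theorem~\ref{thm1}.

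\medskip\noindent\textbf{Jacobi systems.} Here $p=q=0$, and the vacua occupy the labels $0,1,2,\ldots$. The inequality \eqref{order} is strict, so the move from a label $k>0$ to $-k$ is always allowed. Perform it for all $k$ in a set $K$ which contains exactly one of $2i,2i+1$ for each $0\le i<n'$, does not contain $0$, and has no other elements. Then $\ell=\sum_{k\in K}k$, the profile $g$ is even, and $f(0)+g(0)=2n'$. By \eqref{slope}, $f(y)+g(y)$ is constant for $0\le y\le2n'$ and increases afterwards.

First take $n'=n$ and $K=\{1,3,\ldots,2n-1\}$. Then $\ell=n^2$, and $f$ is increasing for $y\ge0$. So $f(y)+g(z)\ge2n$ whenever $|z|\le y$, that is, $r_+\ge2n$.

Next take $n'=n+1$, and let $K=\{1,2,5,6,9,\ldots\}$ contain $2i+1$ for even $i$ and $2i$ for odd $i$. Then $\ell=(n+1)^2-\lceil n/2\rceil$. For $y\ge0$ the profile $f$ never decreases twice in succession, so $f(y)\ge f(|z|)-1$ whenever $|z|\le y$. Hence $r_+\ge2n+1$. This completes the proof of Theorem~\ref{thm2}.

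\section{Multiple zeros of the deforming polynomial}\label{sec:zeros}

In case (H), Theorem~\ref{thm3} follows at once from $r_+=r$ and $r(r+1)\le2\ell\le m(m+1)$. In cases (L) and (J) we first show that a zero of high multiplicity requires many other zeros:
\begin{equation}\label{mult}
 \nu_j\le2N,\qquad j=1,\ldots,N .
\end{equation}
Let $V$ be the potential, let $\eta(x_j)=\eta_j$, and write $\nu=\nu_j$. The monodromy at $x_j$ is trivial for all energies, so by Appendix~\ref{app:facts}
\begin{equation}\label{locus}
 V(x_j+y)-V(x_j-y)=O(y^{2\nu+1}).
\end{equation}

In case (J), $V=\sum_ag_a/\sin^2(x-a)$ with constants $g_a$, where $a$ runs over the $2N+2$ points $0,\frac\pi2,\pm x_1,\ldots,\pm x_N$. Put $d_a=a-x_j$. The left hand side of \eqref{locus} is
\[
 \sin2y\sum_{a\ne x_j}\frac{g_a\sin2d_a}{(\sin^2y-Z_a)^2},\qquad Z_a=\sin^2d_a\ne0 .
\]
Hence $\sum_ag_a\sin(2d_a)Z_a^{-k-2}=0$ for $k=0,\ldots,\nu-1$. There are at most $2N+1$ distinct values $Z_a$. If $\nu\ge2N+1$, the Vandermonde determinant shows that the whole sum vanishes identically. Then $V$ is even about $x_j$ as well as about $0$, so it has the period $2x_j$. Its poles lie in a horizontal strip, so $x_j$ is real. This contradicts \eqref{codim}.

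In case (L), $V=x^2+2\beta+\sum_ag_a/(x-a)^2$, where $a$ runs over $0,\pm x_1,\ldots,\pm x_N$. The left hand side of \eqref{locus} is
\[
 4y\Bigl(x_j+\sum_{a\ne x_j}\frac{g_ad_a}{(y^2-d_a^2)^2}\Bigr).
\]
The sum has $2N$ terms. If $\nu\ge2N+1$, the vanishing of the coefficients of $y^2,\ldots,y^{2\nu-2}$ in the bracket forces the sum to vanish identically. The constant term then gives $x_j=0$, which is false. This proves \eqref{mult}.

Put $e_j=\nu_j-1$ and $D=\sum_je_j$, so that $D\le m-N$ by \eqref{codim}. Then
\[
 4\ell=2\sum_j\nu_je_j+4\sum_j\nu_j\le4N(m-N)+4m\le m(m+4).
\]
By Theorem~\ref{thm1}, $r(r+2)<(m+1)(m+3)$, so $r\le m$. By Theorem~\ref{thm2}, $r_+^2<(m+2)^2$, so $r_+\le m+1$. If the zeros are simple, then $r_+\le\lfloor2\sqrt m\rfloor$, which is at most $m$ for $m\ge2$.

For large $m$ the estimate can be refined. Let $e=\max e_j$ and $\mu=m-\frac12$. By \eqref{mult}, $e\le D\le\mu-\frac12e$, and so $e\le\frac23\mu$. If $e\le\frac25\mu$, then $\sum e_j^2\le e(\mu-\frac12e)\le\frac8{25}\mu^2$. Otherwise $\sum e_j^2\le e^2+(\mu-\frac32e)^2\le\frac49\mu^2$, by convexity. Therefore
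\begin{equation}\label{refined}
 4\ell\le2\sum_je_j^2+2D+4m\le\tfrac89\bigl(m-\tfrac12\bigr)^2+6m .
\end{equation}
For $m\ge28$ this is less than $(m+1)^2$, and then $r_+\le m$.

It remains to give the two cases of equality. The Jacobi system of Section~\ref{sec:extremal} with $K=\{1\}$ has $m=1$ and $r_+\ge2$. It is the $X_1$ Jacobi system with both parameters in $(-1,0)$.

For $m=2$, take $K=\{1,2\}$ and $(\alpha,\beta)=(-\frac14,-\frac78)$, so that $\ell=3$ and $r_+\ge3$. This operator is reached from $(\alpha_0,\beta_0)=(-\frac94,-\frac78)$ by the seeds $w_{+-}R_1$ and $w_{++}R_2$, where
\[
 R_1=\eta-5\propto P_1^{(-9/4,\,7/8)},\qquad R_2=(\eta-5)(7\eta+13)\propto P_2^{(-9/4,\,-7/8)} .
\]
Their Wronskian gives
\[
 \xi\propto(1+\eta)(R_1\partial_\eta R_2-R_2\partial_\eta R_1)-\tfrac78R_1R_2=\tfrac78(\eta-5)^3 .
\]
Thus $\nu_1=2$, and every $\tilde\xi_\kappa$ is divisible by $\eta-5$. Removing this factor leaves an exceptional system of codimension $2$ with $r_+\ge3$. This completes the proof of Theorem~\ref{thm3}.

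\section{Summary and comments}\label{sec:summary}

Every exceptional operator considered here carries two Maya diagrams, also at degenerate parameter values. Their total size is the degree $\ell$ of the deforming polynomial, and their profiles give the length of the shortest chain from each classical operator. The $X_\ell$ polynomials of \cite{os,hos} belong to the case $r=1$. In general the optimal bounds are $r(r+2)\le4\ell$ and $\gamma(r_+)\le\ell$, and the conjectured inequality $r\le m$ always holds.

Two questions are not settled, and both concern multiple zeros of $\xi$. First, our bounds are optimal in terms of $\ell$, but for systems with $m<\ell$ we have only linear bounds in $m$, such as \eqref{refined} provides. We do not know whether $r=O(\sqrt m)$ for all exceptional systems. In case (H) this would follow from Veselov's conjecture that the non-zero roots of Hermite Wronskians are simple \cite{fhv}. Orthogonality would have to be used: in case (H) the singular potential $x^2+\nu(\nu+1)/x^2$ needs $\nu$ steps, while its polynomial eigenfunctions omit only $\nu$ degrees. Second, we have not decided whether $r_+=m+1$ can occur for a Jacobi system with multiple zeros and $3\le m\le27$.

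\appendix

\section{Proofs of the exchange and repetition rules}\label{app:rules}

By \eqref{seedform}, near $x=0$ every seed is a power of $x$ times an even series. We give the arguments at this end only, since those at $x=\frac\pi2$ are the same.

\medskip\noindent\textbf{Exchange rule.} The function $\cA\chi=\Wr(\phi,\chi)/\phi$ is non-zero. It is $\chi\eta'$ times a rational function of $\eta$, so it is a seed. Let $\eps$ and $\sigma$ be the first entries of the types of $\phi$ and $\chi$.

If $\sigma=-\eps$, the Wronskian tends to a non-zero constant at $x=0$. So $\cA\chi$ has the exponent $-\frac12-\eps\alpha=\frac12+\sigma(\alpha+\eps)$. If $\alpha+\eps=0$, then $\sigma=+$, as our convention requires.

If $\sigma=\eps$, the Wronskian is $x^{2+2\eps\alpha}$ times an even series. Its derivative is a non-zero multiple of $\phi\chi$, so the series has a non-zero constant term and $\eps\alpha\ne-1$. Then $\cA\chi$ has the exponent $\frac32+\eps\alpha=\frac12+\sigma(\alpha+\eps)$.

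At infinity, in (H) and (L), $\cA$ preserves the exponential factor and the energy, hence $\eps'$ and $\kappa$. In (J), $\chi'/\chi-\phi'/\phi$ tends to a non-zero constant, so the growth exponent $\kappa$ is preserved. Thus $\cA\chi$ has the type of $\chi$.

Every seed $\psi$ of $\widetilde\cH$ with an energy different from that of $\phi$ is a multiple of $\cA\chi$ with $\chi=\cA^\dagger\psi$. The two steps give $\cH-2(\log\Wr(\phi,\chi))''$, which is symmetric in $\phi$ and $\chi$. This proves the rule.

\medskip\noindent\textbf{Repetition rule.} Put $\rho=\phi\psi$. The Wronskian of $1/\phi$ and $\psi$ is a non-zero constant, so we may normalise $\psi$ by
\begin{equation}\label{rho}
 \rho'=\phi^2 .
\end{equation}
Let $\rho$ have the exponent $b$ at $x=0$. If $b\ne0$, then \eqref{rho} gives $b=2+2\eps\alpha$, and $\psi$ has the same entry $\eps$ as $\phi$. If $b=0$, then $\rho'$ is an odd power series, so $\eps\alpha\in\Z_{\ge0}$. In this case the entry $\eps$ is reversible, and $\psi$ has the opposite one.

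In (J), let $\rho$ grow like $\eta^b$ at infinity. If $b\ne0$, then $b=\kappa$ and $\psi$ has the same $\kappa$. If $b=0$, then \eqref{rho} shows that $\kappa$ is a negative integer, and $\psi$ has $-\kappa$. In (H) and (L), $\rho$ has the same exponential factor as $\rho'$, so $\eps'$ and $\kappa$ do not change. Hence only reversible entries can change.

Suppose that no entry changes, and consider
\[
 \omega\eqdef\frac{\rho}{\phi^2}\,dx=\frac{d\eta}{(\eta')^2\,\partial_\eta\log\rho},
\]
which is a rational differential in $\eta$. It is regular at the ends, since $\rho/\rho'=O(x)$ at $x=0$. At an ordinary point, the function $\chi=\phi\int\omega$ satisfies $(\cH-\cE)\chi=-\phi$. By Section~\ref{sec:seeds} it is single-valued, so $\omega$ has no residue there. At infinity, $\rho/\rho'$ tends to a non-zero constant in (J), and it is asymptotic to $-\eps'/(2x)$ in (H) and (L). In all cases $\omega$ has a non-zero residue at $\eta=\infty$. This contradicts the residue theorem, so some entry changes.

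Finally let $\alpha,\beta\in\Z$. Then $\rho$ is a rational function of $\eta$. Suppose that $\phi$ has only one reversible entry. This entry changes, so $\rho$ takes a finite non-zero value $C$ at the corresponding point $\eta=1$, $-1$ or $\infty$. Then $(\rho-C)/\phi$ is also a seed of $\widetilde\cH$ with the same energy, not proportional to $1/\phi$. For this seed no entry changes, which we have just excluded.

\section{Proof of the counting inequality}\label{app:count}

Replacing $g(z)$ by $g(-z)$ if necessary, we assume $0\le q\le p$. In \eqref{size} we pair the level $h$ of $f$ with the level $h'=R-1-h$ of $g$, for $0\le h\le R-1$. Put $d=\min(h,h')$, and note that
\begin{equation}\label{levelsum}
 \sum_{h=0}^{R-1}(d+1)=\lfloor(R+1)^2/4\rfloor .
\end{equation}
Fix $h$, and call $y$ \emph{low} if $f(y)\le h$. Let $Y$ be the largest low point which is non-negative. If there is none, put $Y=-1$, so that $[-Y,Y]$ is empty. By hypothesis,
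\begin{equation}\label{ghigh}
 g(z)>h'\qquad\text{for }|z|\le Y .
\end{equation}
Let $M(c)$ be the number of points of $I(c,d)$ in $[-Y,Y]$. Passing from $c$ to $c+4$ replaces the point $c-2d$ by $c+2d+4$. Hence
\begin{equation}\label{mono}
 M(c+4)\le M(c)\qquad\text{for }c\ge-2 .
\end{equation}

\medskip\noindent\textbf{Case (I).} Choose
\[
 (c,c')=\begin{cases}(p,q),&h-h'\text{ even},\\(p+2,q),&h-h'\text{ odd and positive},\\(p,q-2),&h-h'\text{ odd and negative}.\end{cases}
\]
Then $I(c,d)\subset I(p,h)$, $I(c',d)\subset I(q,h')$ and $c\ge c'\ge-2$. By (I), all low points lie in $[2-Y,Y]$. So the number of low points in $I(c,d)$ is at most $M(c)$, and also at most $M(c-2)$. One of $c$ and $c-2$ is congruent to $c'$ modulo $4$, and that one is at least $c'$. By \eqref{mono}, $I(c,d)$ contains at most $M(c')$ low points.

The level $h$ of $f$ therefore contributes at least $d+1-M(c')$ to $\ell$. By \eqref{ghigh}, the level $h'$ of $g$ contributes at least $M(c')$. Summation with \eqref{levelsum} gives the claim.

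\medskip\noindent\textbf{Case (II), $R=2n$.} Empty the label $0$. This lowers $f$ by one for $y\ge2$ and raises it by one for $y\le0$. By \eqref{empty}, the centre becomes $p+2$ and the size drops by $p/2$. The new profile satisfies (I), and the hypothesis holds with $R-1$. Hence $\ell\ge n^2+p/2\ge\gamma(2n)$.

\medskip\noindent\textbf{Case (II), $R=2n+1$.} Now $h-h'$ is even, and we use $I(p,d)$ and $I(q,d)$. Since $p\equiv q\bmod4$, we have $M(p)\le M(q)$. So the two levels together contribute at least $d+1$, minus the number of low points of $I(p,d)$ outside $[-Y,Y]$.

Let $y$ be such a point. Then $-2n\le y\le-2$ and $-y>Y$. Put $y^*=2-y$. None of $y^*-2$, $y^*$, $y^*+2$ is low, while $f(y^*)\le f(y)+1\le h+1$. It follows that $f(y)=h$ and that $y^*$ is a local minimum of $f$.

The equality $f(y)=h$ shows that each $y$ arises for at most one $h$. The points $y^*$ lie among the $n$ points $4,6,\ldots,2n+2$, and two local minima cannot be adjacent. So at most $\lceil n/2\rceil$ points are lost in total. By \eqref{levelsum}, $\ell\ge(n+1)^2-\lceil n/2\rceil=\gamma(2n+1)$.

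\section{Summary of standard facts}\label{app:facts}

\noindent$\bullet$ Classical seeds. Let $\xi=1$. Suppose that $\alpha\notin\Z$ in (L), and that $\alpha,\beta,\alpha\pm\beta\notin\Z$ in (J). For every $n\ge0$ the function
\begin{equation}\label{classicalseeds}
 w_{\eps\eps'}L_n^{(\eps\alpha)}(\eps'\eta)\quad(\text{L}),\qquad w_{\eps\eps'}P_n^{(\eps\alpha,\eps'\beta)}(\eta)\quad(\text{J})
\end{equation}
is a seed of type $(\eps,\eps',1+\eps\alpha+\eps'\beta+2n)$.

\medskip\noindent$\bullet$ Connection coefficients. Let $\xi=1$, $\alpha\notin\Z$ and $s=\beta+\sigma\alpha$. The connection formulas for the confluent and the Gauss hypergeometric functions give, up to non-zero constants,
\begin{equation}\label{gammas}
 \Delta^\sigma=\frac1{\Gamma\bigl(\frac{1+s}2-\frac\cE4\bigr)}\quad(\text{L}),\qquad
 \Delta^\sigma=\frac1{\Gamma\bigl(\frac{1+s+\sqrt\cE}2\bigr)\,\Gamma\bigl(\frac{1+s-\sqrt\cE}2\bigr)}\quad(\text{J}).
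\end{equation}

\noindent$\bullet$ Self-adjoint problems (see \cite[Chapter~9]{teschl}). Let the potential in \eqref{Hform} be real and regular in the open interval. Let $0<|\alpha|<1$, and $\beta>-1$ in (J). Then the boundary behaviour of $u_\sigma$ and $v$ defines a self-adjoint operator with purely discrete spectrum. Its eigenvalues are the zeros of $\Delta^\sigma$, and its eigenfunctions are complete.

\medskip\noindent$\bullet$ Trivial monodromy \cite[Proposition~3.3]{dg}. Let $V$ be meromorphic near $x_0$ and begin with $\nu(\nu+1)(x-x_0)^{-2}$, where $\nu\in\Z_{>0}$. If all solutions of $-\psi''+V\psi=\cE\psi$ are single-valued near $x_0$ for every $\cE$, then the coefficients of $(x-x_0)^{2k-1}$ in $V$ vanish for $k=0,1,\ldots,\nu$.

\end{document}
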